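\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title[A representation formula by monotone iteration]{A short proof of a representation formula for nonlocal Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kagaya, Liu and Mitake found a representation formula for the level set equation of a front whose speed depends on the measure of the region it encloses. We give a short, self-contained proof of their theorem. One monotone iteration for a scalar ordinary differential equation both constructs the solution and proves its uniqueness. The proof needs no doubling of variables and no perimeter estimate, and it applies under weaker assumptions.
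\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problem
\begin{align}
&u_t+|\nabla u|\,f\big(u(x,t),\mu(\{u(\cdot,t)<u(x,t)\})\big)=0 &&\text{in }\R^n\times(0,\infty),\label{E}\\
&u(\cdot,0)=u_0 &&\text{in }\R^n,\label{I}
\end{align}
under the following standing assumptions.
\begin{enumerate}
\item[(H1)] $\mu$ is a finite Borel measure on $\R^n$, with total mass $m$.
\item[(H2)] $f:\R\times[0,m]\to\R$ is bounded, continuous and nondecreasing in each variable.
\item[(H3)] $u_0:\R^n\to\R$ is uniformly continuous.
\end{enumerate}
We put $M:=\sup|f|$ and $\omega(\rho):=\sup\{|u_0(x)-u_0(y)|:|x-y|\le\rho\}$. Solutions are meant in the viscosity sense of Definition \ref{def}.

Equation \eqref{E} says that the boundary of each sublevel set $\{u(\cdot,t)<h\}$ moves with outward speed $f(h,\mu(\{u(\cdot,t)<h\}))$. Motions that depend on the enclosed volume arise as limits of nonlocal reaction--diffusion equations \cite{CHL,DKS}. For their general theory in the monotone case, see Cardaliaguet \cite{C} and Slep\v{c}ev \cite{Sl}. Non-monotone first order problems are treated in \cite{BL,BCLM}, where the nonlocal term is frozen and the resulting eikonal equation is analysed.

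Since the speed is constant along each front, one expects the sublevel sets to be parallel sets of the initial ones, at a distance governed by an ordinary differential equation. Kagaya, Liu and Mitake \cite{KLM} turned this into a representation formula, which they applied to fattening and to large-time behavior. Our purpose is to give a simpler proof of that formula.

To state it, let $\sd(x,A):=\dist(x,A)-\dist(x,\R^n\setminus A)$, with $\dist(x,\emptyset)=\infty$. For $h,s\in\R$ set
\[
D_h(s):=\{x:\sd(x,\{u_0<h\})<s\},\qquad
E_h(s):=\{x:\sd(x,\{u_0\le h\})\le s\}.
\]
The letter $W$ stands for either $D$ or $E$. Consider the Lipschitz functions $\delta$ on $[0,\infty)$ with $\delta(0)=0$ and
\begin{equation}\label{ode}
f\big(h,\mu(\inter W_h(\delta(t)))\big)\le\delta'(t)\le f\big(h,\mu(\cl W_h(\delta(t)))\big)\quad\text{for a.e. }t>0.
\end{equation}
Let $\delta_D(\cdot,h)$ be the minimal one for $W=D$, and $\delta_E(\cdot,h)$ the maximal one for $W=E$. Their existence is proved in Section \ref{sec:ode}. Writing $B(x,r)$ for the closed ball of radius $r\ge0$, define
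\[
v(x,s):=\begin{cases}\min_{B(x,s)}u_0&\text{if }s\ge0,\\ \max_{B(x,-s)}u_0&\text{if }s\le0,\end{cases}
\qquad
U_W(x,t,h):=v(x,\delta_W(t,h))-h,
\]
and
\[
u_D(x,t):=\sup\{h:U_D(x,t,h)\ge0\},\qquad
u_E(x,t):=\inf\{h:U_E(x,t,h)\le0\}.
\]

\begin{thm}\label{main}
Assume (H1)--(H3). Then $u:=u_D=u_E$ is the unique continuous solution of \eqref{E}, \eqref{I}. For every $T>0$ there is $M_T>0$ such that
\begin{equation}\label{growth}
|u(x,t)|\le M_T(|x|+1)\quad\text{in }\R^n\times[0,T].
\end{equation}
If some $\ol h\in\R$ satisfies
\begin{equation}\label{threshold}
f\big(\ol h,\mu(D_{\ol h}(0))\big)\le0\le f\big(\ol h,\mu(E_{\ol h}(0))\big),
\end{equation}
then
\begin{equation}\label{cases}
U_W(x,t,h)=\begin{cases}
\displaystyle\min_{|y-x|\le\delta_W(t,h)}(u_0(y)-h)&\text{if $h>\ol h$, or if $h=\ol h$ and $W=E$},\\[3mm]
\displaystyle\max_{|y-x|\le-\delta_W(t,h)}(u_0(y)-h)&\text{if $h<\ol h$, or if $h=\ol h$ and $W=D$}.
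\end{cases}
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{KLM}. There, \eqref{threshold} is assumed, \eqref{cases} is the definition of $U_W$, and uniqueness is asserted among continuous solutions satisfying \eqref{growth}. It is also assumed there that $\mu$ has a positive density, that $f(r,q)$ is strictly increasing in $q$ with a modulus of continuity independent of $r$, and that $u_0(x)<\liminf_{|y|\to\infty}u_0(y)$ for all $x$. We do not need these conditions.

The only earlier proof we know is that of \cite{KLM}. It uses Kraft's perimeter bound for parallel sets \cite{Kr} to show that $\delta_W$ is $C^1$ in time. It then establishes dynamic programming and optimality principles, from which $u_D$ is a subsolution and $u_E$ a supersolution. The identity $u_D=u_E$, continuity and uniqueness all come from a nonlocal comparison principle, proved by doubling the variables.

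Our argument differs in three respects.
\begin{enumerate}
\item We obtain $\delta_D$ as the increasing limit of Picard iterates $\gamma_j$ starting from $-Mt$, and the same iteration gives uniqueness. If a subsolution is at most $h$ on $D_h(\gamma_j(t))$, then its front at level $h$ has speed at least $\gamma_{j+1}'(t)$. Comparison with a moving ball shows that it is at most $h$ on $D_h(\gamma_{j+1}(t))$.
\item The identity $u_D=u_E$ and the continuity of $u$ follow from the ordering of solutions of \eqref{ode} at different levels. The partial differential equation plays no part in this.
\item The subsolution test needs only lower semicontinuity of $\mu(D_h(s))$, which is Fatou's lemma. No regularity of parallel sets is required.
\end{enumerate}

The formula and the use of extremal solutions of \eqref{ode} are due to \cite{KLM}, where the passage from $U_W$ to $u_W$ is adapted from Kohn and Serfaty \cite{KS}. Proposition \ref{prop:sub} is the usual verification argument of control theory, and follows the computation in \cite[Section 2.3]{KLM}. Monotone iteration is a classical way to produce extremal solutions \cite{LLV}. The barrier in Lemma \ref{lem:ball} is a variant of the cone of dependence argument of Crandall and Lions \cite{CL}, and testing a front against smooth moving sets is a familiar idea \cite{BS,C}. No result of these works is used below.

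Section \ref{sec:rep} contains the proof of Theorem \ref{main}. The comparison with a moving ball is carried out in Appendix \ref{app}.

\section{Proof of the representation formula}\label{sec:rep}

\subsection{Preliminaries}\label{sec:pre}

We use the notion of solution of \cite{Sl,KLM}.

\begin{defn}\label{def}
A locally bounded upper semicontinuous function $w$ on $\R^n\times[0,\infty)$ is a subsolution of \eqref{E} if
\[
\varphi_t(x_0,t_0)+|\nabla\varphi(x_0,t_0)|\,f\big(w(x_0,t_0),\mu(\{w(\cdot,t_0)<w(x_0,t_0)\})\big)\le0
\]
whenever $t_0>0$, $\varphi$ is $C^1$ near $(x_0,t_0)$, and $w-\varphi$ has a local maximum there. Supersolutions are defined with lower semicontinuity, local minima, the reverse inequality, and the set $\{w(\cdot,t_0)\le w(x_0,t_0)\}$. A solution is both a subsolution and a supersolution.
\end{defn}

As usual, global test functions and global extrema give the same notion, since $\varphi$ can be modified away from $(x_0,t_0)$.

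The function $v$ is nonincreasing in $s$, and
\begin{equation}\label{vmod}
|v(x,s)-v(x',s')|\le\omega(|x-x'|+|s-s'|).
\end{equation}
Indeed, if $ss'\ge0$, each point of either ball is within distance $|x-x'|+|s-s'|$ of the other ball. If $ss'<0$, any two points of the two balls are that close. Moreover,
\begin{equation}\label{sets}
D_h(s)=\{v(\cdot,s)<h\},\qquad E_h(s)=\{v(\cdot,s)\le h\}.
\end{equation}
The first identity holds because, for an open set $A$, the inequality $\sd(x,A)<s$ means that $B(x,s)$ meets $A$ if $s\ge0$, and that $B(x,-s)\subset A$ if $s\le0$. The second follows by applying the first to $-u_0$ and taking complements.

Put $g_W(h,s):=f(h,\mu(W_h(s)))$. Then $|g_W|\le M$, $g_D\le g_E$, and $g_W$ is nondecreasing in $s$. By \eqref{vmod}, \eqref{sets} and Fatou's lemma, $\mu(D_h(s))$ is lower semicontinuous in $(h,s)$. By (H2), so is $g_D$.

We will use the following symmetry. The data
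\[
\tilde u_0:=-u_0,\qquad \tilde f(r,q):=-f(-r,m-q)
\]
again satisfy (H2) and (H3). A function $w$ is a supersolution for $f$ exactly when $-w$ is a subsolution for $\tilde f$. Marking the objects built from the new data by a tilde, we have $\tilde v(x,s)=-v(x,-s)$ and $\tilde D_h(s)=\R^n\setminus E_{-h}(-s)$. Thus $\delta\mapsto-\delta$ exchanges the solutions of \eqref{ode} for $E_h$ with those for $\tilde D_{-h}$. It therefore suffices to construct $\delta_D$, and then
\begin{equation}\label{sym}
\delta_E(t,h)=-\tilde\delta_D(t,-h),\qquad u_E=-\tilde u_D.
\end{equation}

The next lemma is our only tool for estimating an arbitrary subsolution. Recall that a function $\gamma$ on $[0,\infty)$ is quasiconcave if $\gamma(t)\ge\min\{\gamma(t_1),\gamma(t_2)\}$ whenever $t_1\le t\le t_2$.

\begin{lem}[Comparison with a prescribed speed]\label{lem:ball}
Let $w$ be a subsolution of \eqref{E} with $w(\cdot,0)\le u_0$, and let $h\in\R$. Let $c:[0,\infty)\to\R$ be bounded and lower semicontinuous, with
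\[
c(t)\le f\big(h,\mu(\{w(\cdot,t)\le h\})\big)\quad\text{for all }t>0.
\]
If $\gamma(t):=\int_0^tc(\tau)\,d\tau$ is quasiconcave, then $w(\cdot,t)\le h$ in $D_h(\gamma(t))$ for all $t\ge0$.
\end{lem}

The proof is in Appendix \ref{app}. Quasiconcavity serves to exclude a ball that first shrinks to nothing and later has to reappear.

\subsection{Extremal solutions by monotone iteration}\label{sec:ode}

Define
\[
\gamma_0(t,h):=-Mt,\qquad
\gamma_{j+1}(t,h):=\int_0^tg_D\big(h,\gamma_j(\tau,h)\big)\,d\tau.
\]

\begin{prop}[The minimal solution]\label{prop:iter}
The following statements hold.
\begin{enumerate}
\item[(a)] The functions $\gamma_j(\cdot,h)$ increase to the minimal solution $\delta_D(\cdot,h)$ of \eqref{ode} for $W=D$, and $\delta_D(t,h)=\int_0^tg_D(h,\delta_D(\tau,h))\,d\tau$.
\item[(b)] For each $t$, the function $h\mapsto\delta_D(t,h)$ is lower semicontinuous.
\item[(c)] Each $\gamma_j(\cdot,h)$ is quasiconcave. The function $\delta_D(\cdot,h)$ is nonincreasing if $g_D(h,0)\le0$, and increasing otherwise.
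\end{enumerate}
\end{prop}

\begin{proof}
In (a) and (c) we fix $h$, drop it from the notation, and write $g:=g_D(h,\cdot)$. Being nondecreasing and lower semicontinuous, $g$ is left continuous.

(a) We have $\gamma_0\le\gamma_1$, and hence $\gamma_j\le\gamma_{j+1}$ by induction. The $\gamma_j$ are $M$-Lipschitz and vanish at $0$, so they increase to an $M$-Lipschitz function $\delta$. Left continuity and dominated convergence give $\delta(t)=\int_0^tg(\delta(\tau))\,d\tau$. As $D_h(s)$ is open, $\delta$ solves \eqref{ode}, and any solution $\beta$ satisfies $\beta'\ge g(\beta)\ge-M$ a.e. By induction $\beta\ge\gamma_j$ for all $j$, so $\beta\ge\delta$.

(b) If $\gamma_j$ is lower semicontinuous in $h$, then so is $g_D(h,\gamma_j(\tau,h))$, because $g_D$ is lower semicontinuous and nondecreasing in $s$. By Fatou's lemma, so is $\gamma_{j+1}$. The property passes to $\delta_D=\sup_j\gamma_j$.

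(c) If $g(0)\le0$, induction shows that every $\gamma_j$ is nonincreasing, and so is $\delta_D$. Suppose that $g(0)>0$. Then $g>0$ on some interval $[-\ep,\infty)$ with $\ep>0$. The function $\delta_D$ increases as long as it lies in this interval, hence for all time. Finally, $\gamma_0$ is quasiconcave. If $\gamma_j$ is quasiconcave, so is $g\circ\gamma_j$, and $\{t:g(\gamma_j(t))>0\}$ is an interval containing $0$. Thus $\gamma_{j+1}$ increases on this interval and is nonincreasing afterwards, so it is quasiconcave.
\end{proof}

By the symmetry, $\delta_E$ exists as well. In both cases $\delta_W(\cdot,h)$ is $M$-Lipschitz and satisfies $\partial_t\delta_W=g_W(h,\delta_W)$ a.e.

\begin{lem}[Ordering of levels]\label{lem:order}
Let $h<k$, and let $\alpha,\beta$ be Lipschitz functions on $[0,\infty)$ with $\alpha(0)=\beta(0)=0$. If $\alpha'\le g_E(h,\alpha)$ and $\beta'\ge g_D(k,\beta)$ a.e., then $\alpha\le\beta$.
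\end{lem}

\begin{proof}
Choose $\eta>0$ with $\omega(\eta)<k-h$. If $a\le b+\eta$, then $v(\cdot,b)\le v(\cdot,a)+\omega(\eta)$. Hence $E_h(a)\subset D_k(b)$ by \eqref{sets}, and $g_E(h,a)\le g_D(k,b)$. So $\alpha-\beta$ is nonincreasing as long as it is at most $\eta$. Since it starts from $0$, it never becomes positive.
\end{proof}

\subsection{The solution and its uniqueness}

\begin{prop}[Coincidence and continuity]\label{prop:u}
The functions $u_D$ and $u_E$ are finite and equal. Their common value $u$ satisfies \eqref{I} and
\begin{gather}
|u(x,t)-u(x',t')|\le\omega(|x-x'|+M|t-t'|),\label{umod}\\
\{u(\cdot,t)<h\}=D_h(\delta_D(t,h)).\label{level}
\end{gather}
\end{prop}

\begin{proof}
Let $W,W'\in\{D,E\}$ and $h<k$. Since $g_D\le g_E$, Lemma \ref{lem:order} gives $\delta_W(t,h)\le\delta_{W'}(t,k)$. Therefore
\begin{equation}\label{slope}
U_{W'}(x,t,k)\le U_W(x,t,h)-(k-h).
\end{equation}
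It follows that $u_D(x,t)$ is finite, and that $U_D(x,t,h)$ and $U_E(x,t,h)$ are both positive for $h<u_D(x,t)$ and both negative for $h>u_D(x,t)$. Hence $u_E=u_D$. The initial condition holds because $U_D(x,0,h)=u_0(x)-h$.

Let $\theta$ be the right-hand side of \eqref{umod}. For $h>u(x,t)$, \eqref{slope} and \eqref{vmod} give
\[
U_D(x',t',h+\theta)\le U_D(x',t',h)-\theta\le U_D(x,t,h)<0.
\]
Thus $u(x',t')\le u(x,t)+\theta$. Exchanging the two points proves \eqref{umod}.

By Proposition \ref{prop:iter}(b), $U_D$ is upper semicontinuous in $h$, so $U_D(x,t,u(x,t))\ge0$. Hence $u(x,t)<h$ if and only if $U_D(x,t,h)<0$. By \eqref{sets}, this is \eqref{level}.
\end{proof}

\begin{prop}[Subsolution property]\label{prop:sub}
The function $u$ is a subsolution of \eqref{E}.
\end{prop}

\begin{proof}
Let $u-\varphi$ have a local maximum at $(x_0,t_0)$, with $t_0>0$. Put $h:=u(x_0,t_0)$, $p:=\nabla\varphi(x_0,t_0)$ and $\delta:=\delta_D(\cdot,h)$. By \eqref{level}, $v(x_0,\delta(t_0))\ge h$. Let $0<t<t_0$ and $r:=\delta(t_0)-\delta(t)$. We claim that some $y$ satisfies
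\[
|y-x_0|\le|r|,\qquad p\cdot(y-x_0)\le-r|p|,\qquad v(y,\delta(t))\ge h.
\]
By Proposition \ref{prop:iter}(c), there are two cases. If $0\le\delta(t)\le\delta(t_0)$, take $y=x_0-rp/|p|$, or $y=x_0$ if $p=0$, and note that $B(y,\delta(t))\subset B(x_0,\delta(t_0))$. If $\delta(t_0)\le\delta(t)\le0$, then $u_0(z)\ge h$ for some $z$ with $|z-x_0|\le|r|+|\delta(t)|$. Take $y$ on the segment from $x_0$ to $z$ with $|y-x_0|\le|r|$ and $|z-y|\le|\delta(t)|$. This proves the claim.

By \eqref{level} we have $u(y,t)\ge h$. Since $|r|\le M(t_0-t)$, it follows that, as $t\uparrow t_0$,
\[
0\le\varphi(y,t)-\varphi(x_0,t_0)\le-r|p|-(t_0-t)\varphi_t(x_0,t_0)+o(t_0-t).
\]
The quotient $r/(t_0-t)$ is the mean over $[t,t_0]$ of the lower semicontinuous function $g_D(h,\delta(\cdot))$. Its lower limit is therefore at least $g_D(h,\delta(t_0))$, which equals $f(h,\mu(\{u(\cdot,t_0)<h\}))$ by \eqref{level}. Dividing by $t_0-t$ and letting $t\uparrow t_0$ gives the subsolution inequality.
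\end{proof}

\begin{prop}[Maximality]\label{prop:max}
If $w$ is a subsolution of \eqref{E} with $w(\cdot,0)\le u_0$, then $w\le u$.
\end{prop}

\begin{proof}
Fix $h$. We show by induction on $j$ that
\begin{equation}\label{ind}
D_h(\gamma_j(t,h))\subset\{w(\cdot,t)\le h\}\quad\text{for all }t\ge0.
\end{equation}
For $j=0$ this is Lemma \ref{lem:ball} with $c=-M$. If \eqref{ind} holds for $j$, the bounded lower semicontinuous function $c(t):=g_D(h,\gamma_j(t,h))$ is at most $f(h,\mu(\{w(\cdot,t)\le h\}))$. Its primitive $\gamma_{j+1}(\cdot,h)$ is quasiconcave, so Lemma \ref{lem:ball} gives \eqref{ind} for $j+1$.

If $u(x,t)<h$, then by \eqref{level} and Proposition \ref{prop:iter}(a) we have $x\in D_h(\gamma_j(t,h))$ for large $j$. Hence $w(x,t)\le h$. Since $h$ is arbitrary, $w\le u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:u}, $u=u_D=u_E$ is continuous and satisfies \eqref{I}. By Propositions \ref{prop:sub} and \ref{prop:max}, it is the largest subsolution with $u(\cdot,0)\le u_0$. Applied to the data $\tilde u_0,\tilde f$, the same propositions and \eqref{sym} show that it is the smallest supersolution with $u(\cdot,0)\ge u_0$. Thus $u$ is the unique continuous solution. The bound \eqref{growth} follows from \eqref{umod}, since $\omega(\rho)\le\omega(1)(1+\rho)$.

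Finally, \eqref{threshold} says that $g_D(\ol h,0)\le0\le g_E(\ol h,0)$. Lemma \ref{lem:order}, with the zero function at level $\ol h$, gives $\delta_W(\cdot,h)\ge0$ for $h>\ol h$ and $\delta_W(\cdot,h)\le0$ for $h<\ol h$. Proposition \ref{prop:iter}(c) and the symmetry give $\delta_D(\cdot,\ol h)\le0\le\delta_E(\cdot,\ol h)$. With these signs, the definition of $U_W$ becomes \eqref{cases}.
\end{proof}

\appendix

\section{Comparison with a moving ball}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
The case $t=0$ is immediate, so fix $t_0>0$ and $x_0\in D_h(\gamma(t_0))$. By \eqref{sets} there are $y\in\R^n$ and $R\ge0$ such that
\[
u_0<h\ \text{ in }B(y,R),\qquad |x_0-y|\le R+\gamma(t_0).
\]
Indeed, if $\gamma(t_0)\ge0$, take $R=0$ and a minimum point $y$ of $u_0$ in $B(x_0,\gamma(t_0))$. Otherwise take $R=-\gamma(t_0)$ and $y=x_0$. The function $R+\gamma$ is nonnegative at $0$ and at $t_0$, hence on $[0,t_0]$ by quasiconcavity.

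Choose $\sigma>0$ with $u_0<h$ in $B(y,R+2\sigma)$. Since $c$ is an increasing limit of continuous functions, there is a continuous $c_0\le c$ with $\int_0^{t_0}(c-c_0)\,d\tau<\sigma$. The $C^1$ function
\[
r(t):=R+\sigma+\int_0^tc_0(\tau)\,d\tau
\]
exceeds $R+\gamma$ on $[0,t_0]$. Hence $|x_0-y|<r(t_0)$, and $r>0$ on $[0,T]$ for some $T>t_0$.

Let $Q:=\{(x,t):0\le t<T,\ |x-y|\le r(t)+\sigma\}$. As $Q$ is bounded, there is $K>0$ with $w\le h+K\sigma^2$ in $Q$. For $\ep>0$ put
\[
\varphi(x,t):=h+K\big(|x-y|-r(t)\big)_+^2+\frac{\ep}{T-t}.
\]
Because $r>0$, this function is $C^1$ for $0<t<T$, and $\varphi_t+r'|\nabla\varphi|=\ep/(T-t)^2$.

We have $w<\varphi$ at the points of $Q$ where $t=0$, where $|x-y|=r(t)+\sigma$, or where $t$ is close to $T$. So if $w-\varphi$ is positive somewhere in $Q$, it has a positive maximum at an interior point $(x_1,t_1)$. Then $w(x_1,t_1)>h$, and (H2) gives
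\[
f\big(w(x_1,t_1),\mu(\{w(\cdot,t_1)<w(x_1,t_1)\})\big)\ge f\big(h,\mu(\{w(\cdot,t_1)\le h\})\big)\ge c(t_1)\ge r'(t_1).
\]
The subsolution inequality now yields $\varphi_t+r'|\nabla\varphi|\le0$ at $(x_1,t_1)$, a contradiction. Hence $w\le\varphi$ in $Q$. In particular $w(x_0,t_0)\le h+\ep/(T-t_0)$, and we let $\ep\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLM} G. Barles, P. Cardaliaguet, O. Ley and R. Monneau, \emph{Global existence results and uniqueness for dislocation equations}, SIAM J. Math. Anal. 40 (2008), 44--69.

\bibitem{BL} G. Barles and O. Ley, \emph{Nonlocal first-order Hamilton--Jacobi equations modelling dislocations dynamics}, Comm. Partial Differential Equations 31 (2006), 1191--1208.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Rational Mech. Anal. 141 (1998), 237--296.

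\bibitem{C} P. Cardaliaguet, \emph{On front propagation problems with nonlocal terms}, Adv. Differential Equations 5 (2000), 213--268.

\bibitem{CHL} X. Chen, D. Hilhorst and E. Logak, \emph{Asymptotic behavior of solutions of an Allen--Cahn equation with a nonlocal term}, Nonlinear Anal. 28 (1997), 1283--1298.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{DKS} F. Da Lio, C. I. Kim and D. Slep\v{c}ev, \emph{Nonlocal front propagation problems in bounded domains with Neumann-type boundary conditions and applications}, Asymptot. Anal. 37 (2004), 257--292.

\bibitem{KLM} T. Kagaya, Q. Liu and H. Mitake, \emph{A representation formula for viscosity solutions of nonlocal Hamilton--Jacobi equations and applications}, arXiv:2310.00925 (2023).

\bibitem{KS} R. V. Kohn and S. Serfaty, \emph{A deterministic-control-based approach to fully nonlinear parabolic and elliptic equations}, Comm. Pure Appl. Math. 63 (2010), 1298--1350.

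\bibitem{Kr} D. Kraft, \emph{Measure-theoretic properties of level sets of distance functions}, J. Geom. Anal. 26 (2016), 2777--2796.

\bibitem{LLV} G. S. Ladde, V. Lakshmikantham and A. S. Vatsala, \emph{Monotone Iterative Techniques for Nonlinear Differential Equations}, Pitman, Boston, 1985.

\bibitem{Sl} D. Slep\v{c}ev, \emph{Approximation schemes for propagation of fronts with nonlocal velocities and Neumann boundary conditions}, Nonlinear Anal. 52 (2003), 79--115.

\end{thebibliography}

\end{document}
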